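\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{algorithm,algorithmic}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ex}{\operatorname{\mathbf E}}
\newcommand{\pr}{\operatorname{\mathbf{Pr}}}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\epsilon}
\newcommand{\hW}{\widehat W}

\begin{document}

\title{Optimal Prior Robust Algorithms for Online Resource Allocation:\\
The Exact Trade-off, Single Samples and Sparse Requests}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study online resource allocation with $n$ resources and $n$ profit types, where no request accounts for more than a $\gamma$ fraction of any capacity or of the optimum. For requests drawn i.i.d.\ from an unknown distribution, Devanur, Jain, Sivan and Wilkens obtain a $1-O(\eps)$ fraction of the optimum of the expected instance when $\gamma=O(\eps^2/\log(n/\eps))$. We determine the best possible fraction for all $n$ and $\gamma$, up to an additive $O(\sqrt\gamma)$. It is an explicit function of $\gamma\ln n$, which starts as $1-\sqrt{8\gamma\ln n}$ and reaches zero at $\gamma\ln n=1/e$. A deterministic algorithm that solves one LP attains it.

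We then allow a different unknown distribution for every request, and an adversarial arrival order. Suppose that there are $q$ profit types and that each option uses at most $d$ resources. With one sample per distribution we obtain a $1-O(\sqrt{\gamma\log(2dq)})$ fraction. For one profit type, this lowers the best known capacity requirement from $\eps^{-2}\log(n/\eps)$ to the optimal $\eps^{-2}\log(2d)$.

Finally, for i.i.d.\ requests with one profit type and unbounded profits, we show that the optimal loss is $(1+o(1))\sqrt{2\gamma\ln d}$ as $d\to\infty$ and $\gamma\ln d\to0$, however large $n$ is.
\end{abstract}

\section{Introduction \& Summary of Results}

An ad server, a router and a seller with limited stock all have to commit resources to each request before seeing the next one. Worst-case analysis of such problems is pessimistic, and the distribution of requests is seldom known. This motivates \emph{prior robust} algorithms, which do well on every distribution without being told which one they face.

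Devanur, Jain, Sivan and Wilkens~\cite{DJSW} gave such an algorithm for a general framework. Each request has several options, and each option consumes resources and earns profits of several types. The goal is to maximize the smallest total profit of any type, within the capacities. The benchmark is the optimum $W_E$ of the expected instance, and $\gamma$ measures the significance of a single request. Their main theorem, improving on~\cite{DH,AWY}, gives $(1-O(\eps))W_E$ with probability $1-\eps$ for i.i.d.\ requests when $\gamma=O(\eps^2/\log(n/\eps))$. They also show that $\gamma=O(\eps^2/\log n)$ is necessary.

Later work extended this in two directions. For one profit type and random arrival order, Kesselheim, Radke, T\"onnis and V\"ocking~\cite{KRTV} obtain the ratio $1-O(\sqrt{\gamma\log(2d)})$ when each option uses at most $d$ resources. Agrawal and Devanur~\cite{AD} and Gupta and Molinaro~\cite{GM} give faster algorithms based on online learning, and~\cite{HKPS} treats the max-min objective without capacities. These bounds are tight at best up to a constant factor in the loss. For non-identical distributions, Ghuge, Singla and Wang~\cite{GSW} showed that one sample from each suffices for a $1-\eps$ ratio when $1/\gamma=\widetilde\Omega(\eps^{-6})$. Faw, Singla and Wang~\cite{FSW} recently improved this to $1/\gamma=\Omega(\eps^{-2}\log(n/\eps))$, which is the best bound we know of.

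\paragraph*{First Result: The Exact Trade-off for Unknown I.I.D.\ Distributions}
Let $\kappa=\gamma\ln n$, and define $0\le v\le u\le1$ by
\begin{equation}\label{eq:uv}
u-1-\ln u=\kappa,\qquad\qquad u-v+v\ln(v/u)=\kappa,
\end{equation}
with $v=0$ when $\kappa\ge1/e$. \emph{The optimal approximation factor is $v\pm O(\sqrt\gamma)$ with $n$ profit types, and $u\pm O(\sqrt\gamma)$ with one profit type (Theorems~\ref{thm:main} and~\ref{thm:lb}).} The hidden constants are absolute.

\paragraph*{Significance}
\begin{enumerate}
\item As $\eps\to0$ and $n\to\infty$, the largest $\gamma$ that permits a $1-\eps$ factor is $(1+o(1))\,\eps^2/(8\ln n)$. With one profit type the $8$ becomes $2$.
\item The result covers the whole range of $\kappa$. For example, $\kappa=0.1$ gives $u\approx0.62$ and $v\approx0.30$. For fixed $\kappa$ and $n\to\infty$, a constant factor for the max-min objective is possible exactly when $\kappa<1/e$.
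\item The lower bound holds even for an algorithm that sees all requests in advance. So in the worst case, knowing the distribution or the future adds only $O(\sqrt\gamma)$ to the factor against $W_E$.
\end{enumerate}

\paragraph*{Second Result: Optimal Guarantees from a Single Sample}
Let the requests be independent with arbitrary distributions, and let an adversary order them. \emph{With $q$ profit types and one sample per distribution, we obtain the factor $1-O(\sqrt{\gamma\log(2dq)})$ (Theorem~\ref{thm:sample}).} For $q=1$, this removes the $\log(1/\eps)$ that separates the bound of~\cite{FSW} from the lower bound, and it replaces $n$ by $d$. It extends the $1-O(1/\sqrt k)$ bound of Azar, Kleinberg and Weinberg~\cite{AKW} for $k$ identical items to the whole framework. The benchmark is that of the third adversarial stochastic input model of~\cite{DJSW}, whose algorithm is instead given $2n$ parameters of the optimal solution for each request.

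\paragraph*{Third Result: The Sharp Constant for Sparse Requests}
The first result depends on $n$ and assumes that each profit is small. For one profit type, neither is needed to get the sharp constant. \emph{For unknown i.i.d.\ distributions we obtain the factor $1-(1+o(1))\sqrt{2\gamma\ln d}$, which is optimal (Theorem~\ref{thm:sparse}).} Unlike the other two algorithms, this one takes exponential time.

\paragraph*{High Level Description of Techniques}
As in~\cite{DJSW}, the first algorithm greedily improves a potential and is compared with a hypothetical algorithm that knows the distribution. Their algorithm aims at an estimated profit target, so it pays for the estimation error. Ours has no target. A crude estimate of $W_E$ only sets the initial resource prices, which are too small to affect the leading terms. The use of a single crude estimate is due to~\cite{AD}, and unnormalized exponential prices appear in~\cite{GSW}.

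The second algorithm picks tentative options by replaying a random-order algorithm on the samples. This idea is from~\cite{FSW}. The rule that we replay, and its backward analysis, are from~\cite{KRTV}. We add two ingredients. One is a tail bound proportional to the expected load, which lets us charge the overflow of a resource to the value passing through that resource. The other is a system of quotas, learned from held-out samples, that protects valuable requests in every arrival order, in the spirit of the sample thresholds of~\cite{AKW}. The third algorithm averages the prices of the first over all orders of the past, so that the potential argument and the backward analysis apply together.

\paragraph*{What Remains Open}
Our guarantees also hold against the expected hindsight optimum, but we prove the constants optimal only against $W_E$. We do not determine the sharp constant for random order or for a single sample. We also do not know whether the third result is attainable in polynomial time, or whether it extends to the whole curve $u(\gamma\ln d)$.

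\section{Preliminaries \& Main Results}

\subsection{Resource Allocation Framework}
There are $n$ resources with capacities $c_i$, there are $q$ profit types, and a known number $m$ of requests arrive. Serving request $j$ with option $k$ consumes $a_{ijk}\ge0$ of resource $i$ and earns $w_{\ell jk}\ge0$ of profit type $\ell$. We write $a_{jk}$ and $w_{jk}$ for these vectors. The option $\bot$, which consumes and earns nothing, is always available. Each request must be given one option on arrival, and no capacity may be exceeded. The objective is the minimum over $\ell$ of the total profit of type $\ell$.

The requests $J_1,\dots,J_m$ are independent, and $J_t$ has an unknown distribution $D_t$. Supports and option sets are finite; their sizes play no role in the guarantees. The \emph{expected instance} is the LP that maximizes $\lambda$ over $x\ge0$ subject to
\[
\forall\ell,\ \sum_{t,j,k}D_t(j)w_{\ell jk}x_{tjk}\ge\lambda;\qquad
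\forall i,\ \sum_{t,j,k}D_t(j)a_{ijk}x_{tjk}\le c_i;\qquad
\forall t,j,\ \sum_kx_{tjk}\le1 .
\]
Let $W=W_E>0$ be its value and $x^*$ an optimal solution. In the i.i.d.\ case we take $x^*$ independent of $t$. Averaging the hindsight solutions shows that the expected fractional hindsight optimum is at most $W$ \cite[Lemma 2.1]{DJSW}.

The algorithm knows a number $\gamma\le1$ with $a_{ijk}\le\gamma c_i$. Profits are \emph{small} if also $w_{\ell jk}\le\gamma W$. The setting of~\cite{DJSW} is $q=n$ with small profits. An instance is \emph{$d$-sparse} if each $a_{jk}$ has at most $d$ nonzero entries. Except in Section~\ref{sec:sample}, we rescale so that $a_{ijk}\le1$ and every capacity is $B=1/\gamma$. We may assume $m\ge1/\gamma$: small profits force this, and if $q=1$ and $m<1/\gamma$, then always taking the most profitable option is optimal. All constants in $O(\cdot)$ and $\Omega(\cdot)$ are absolute.

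\subsection{The Exact Trade-off}
Let $u(\kappa)$ and $v(\kappa)$ be given by~\eqref{eq:uv}. For $n\ge2$, put $R=u(\gamma\ln n)$ if $q=1$, and $R=v(\gamma\ln n)$ if $q=n$.

\begin{theorem}\label{thm:main}
Let $n\ge2$ and $q\in\{1,n\}$, and let the requests be i.i.d.\ with small profits. There is a deterministic algorithm that knows nothing about the distribution, solves one LP, and has expected objective value at least $(R-O(\sqrt\gamma))W_E$. For every $\delta\in[e^{-1/\sqrt\gamma},1/2]$, its objective value is at least $(R-O(\sqrt{\gamma\ln(1/\delta)}))W_E$ with probability at least $1-\delta$.
\end{theorem}

Taking $\delta=\eps$ recovers the guarantee in the main theorem of~\cite{DJSW}.

\begin{theorem}\label{thm:lb}
For all $n\ge2$, $q\in\{1,n\}$ and $\gamma\in(0,1]$, there is an i.i.d.\ instance with small profits on which the best integral allocation in hindsight has expected objective value at most $(R+O(\sqrt\gamma))W_E$.
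\end{theorem}

We record some facts about $u$ and $v$. With $I(x,y)=x\ln(x/y)-x+y$, equation~\eqref{eq:uv} reads $I(1,u)=I(v,u)=\kappa$. The second equation has a positive root exactly when $\kappa<I(0,u)=u$, that is, when $\kappa<1/e$. Since $I(x,y)\ge(x-y)^2/2$ on $[0,1]^2$,
\begin{equation}\label{eq:approx}
u\ge1-\sqrt{2\kappa},\qquad v\ge1-2\sqrt{2\kappa}.
\end{equation}
By Taylor expansion, both bounds are tight up to $O(\kappa)$. Put $\eta=\ln(1/u)$ and, for $\kappa<1/e$, $\beta=\ln(u/v)$. Then $\kappa=e^{-\eta}-1+\eta=u(1-e^{-\beta}-\beta e^{-\beta})$, which gives
\begin{equation}\label{eq:eta}
\eta,\beta\ge\max\{\kappa,\sqrt{2\kappa}\},\qquad v=\frac{1-e^{-\beta}}{\beta}\,u-\frac\kappa\beta .
\end{equation}
The derivatives are $u'=-1/(e^\eta-1)$ and $v'=((1-e^{-\beta})u'-1)/\beta$. Hence
\begin{equation}\label{eq:lip}
|\kappa u'(\kappa)|,\ |\kappa v'(\kappa)|\le2\min\{1,\sqrt\kappa\}.
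\end{equation}

\subsection{Non-Identical Distributions and Sparse Requests}
In the \emph{sample model} with parameter $p\in(0,1]$, an independent sample $J'_t\sim D_t$ is drawn for each $t$. Each sample is shown to the algorithm in advance, independently with probability $p$. Samples and requests carry their indices. The arrival order is chosen by an adversary who sees all requests, samples and random choices. The single-sample model is the case $p=1$.

\begin{theorem}\label{thm:sample}
Consider $d$-sparse instances in the sample model, with small profits if $q>1$. There is a polynomial time algorithm with expected objective value at least $\big(1-O(\sqrt{\gamma\ln(2dq)/p})\big)W_E$.
\end{theorem}

\begin{theorem}\label{thm:sparse}
Consider $d$-sparse i.i.d.\ instances with $d\ge2$, one profit type and arbitrary profits. There is an algorithm that uses no samples, knows nothing about the distribution, and has expected profit at least $\big(1-\sqrt{2\gamma\ln d}-O((\gamma\ln d)^{5/8}+\sqrt\gamma)\big)W_E$.
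\end{theorem}

Theorem~\ref{thm:lb} with $n=d$ shows that the constant $\sqrt2$ is optimal. It also shows that the loss in Theorem~\ref{thm:sample} has the optimal order for $p=q=1$ and large $d$. For bounded $d$ this is elementary: if each of $2B$ requests asks for one unit at unit profit with probability $1/2$, then every allocation loses $\Omega(\sqrt B)$ in expectation against $W_E=B$.

\subsection{Chernoff Bounds}
Let $X_t\in[0,1]$ be adapted, with conditional means $\mu_t$, and let $X=\sum_tX_t$. For every real $\xi$, the process $\exp\sum_{s\le t}(\xi X_s-(e^\xi-1)\mu_s)$ is a supermartingale. So by Ville's inequality it ever exceeds $e^x$ with probability at most $e^{-x}$. We use the standard consequences, for $0<\xi\le1$ and $x>0$:
\begin{itemize}
\item if $\sum_t\mu_t\le\mu$ always, then $\pr[X\ge(1+\xi)\mu]\le e^{-\xi^2\mu/3}$ and $\pr[X\ge2\mu+x]\le e^{-x}$;
\item if $\sum_t\mu_t\ge\mu$ always, then $\pr[X\le(1-\xi)\mu]\le e^{-\xi^2\mu/2}$;
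\item for a bounded stopping time $\tau$, with probability at least $1-\delta$,
\begin{equation}\label{eq:stop}
\sum_{t\le\tau}X_t\ge(1-\xi)\sum_{t\le\tau}\mu_t-\frac{\ln(1/\delta)}{\xi}.
\end{equation}
\end{itemize}

\section{Optimal Prior Robust Online Algorithm for Resource Allocation}\label{sec:iid}
We prove Theorem~\ref{thm:main} in three steps. We first combine the profit types into one. We then give an algorithm that is told an upper bound on $W$, and finally we compute such a bound from the first few requests. Throughout, $\kappa=\gamma\ln n$. We assume that $R>0$ and that $\gamma$ is below a small constant, since otherwise there is nothing to prove.

\subsection{Weighting the Profit Types}
Fix $\beta>0$ and let $c_\beta=(1-e^{-\beta})/\beta$. For a sequence $w_1,w_2,\ldots\in\mathbb R_{\ge0}^q$, put $M_t=\max_{s\le t}\|w_s\|_\infty$, with $M_0=0$. Let $\bar w_t$ be $w_t$ with every entry capped at $M_{t-1}$, and let $Y_t=\sum_{s\le t}\bar w_s$. Define a probability vector $y_t$ by
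\begin{equation}\label{eq:y}
y_{t,\ell}\propto\exp(-\beta Y_{t-1,\ell}/M_{t-1}),
\end{equation}
and take it uniform if $M_{t-1}=0$. It depends only on $w_1,\dots,w_{t-1}$. These are multiplicative weights with the clipping device of Cutkosky~\cite{Cut}.

\begin{lemma}\label{lem:experts}
For every $T$, $\ \min_\ell\sum_{t\le T}w_{t,\ell}\ge c_\beta\sum_{t\le T}y_t\cdot w_t-M_T(1+\beta^{-1}\ln q)$.
\end{lemma}
\begin{proof}
Let $G(Y,M)=-\frac M\beta\ln\big(\frac1q\sum_\ell e^{-\beta Y_\ell/M}\big)$, and $G(0,0)=0$. By the power mean inequality, $G$ is nondecreasing in $M$. Also $G(Y,M)\le\min_\ell Y_\ell+\frac M\beta\ln q$. If $M=M_{t-1}>0$, then
\[
G(Y_t,M)-G(Y_{t-1},M)=-\frac M\beta\ln\sum_\ell y_{t,\ell}\,e^{-\beta\bar w_{t,\ell}/M}\ge c_\beta\,y_t\cdot\bar w_t,
\]
because $e^{-\beta x}\le1-(1-e^{-\beta})x$ on $[0,1]$. If $M_{t-1}=0$, then $\bar w_t=Y_t=0$. Hence $G(Y_T,M_T)\ge c_\beta\sum_ty_t\cdot\bar w_t$. Finally, $y_t\cdot(w_t-\bar w_t)\le M_t-M_{t-1}$, and these terms sum to $M_T$.
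\end{proof}

\subsection{Unknown Distribution, Known Upper Bound on $W_E$}
Put $u=u(\kappa)$, $\eta=\ln(1/u)$ and $h=(1-u)B=(e^\eta-1)uB$. If $q=n$, let $\beta=\ln(u/v)$ and $c=c_\beta$. If $q=1$, let $c=1$ and $y_t=1$. The vectors $a_t$ and $w_t$ are those of the option chosen in step $t$, and $S_t=a_1+\dots+a_t$.

\begin{algorithm}[h]
\caption{Resource allocation with an upper bound $\hW$ on $W_E$}\label{alg:main}
\textbf{Input:} $m$, $\gamma$, $\hW$, and the number $T\le m$ of requests to be served.\\
\textbf{Output:} A feasible online allocation.
\begin{algorithmic}[1]
\FOR{$t=1$ to $T$}
\STATE Set $\alpha_{t,i}=\frac{\gamma\hW}{n}\exp(\eta S_{t-1,i}-ht/m)$ for all $i$, and compute $y_t$ by~\eqref{eq:y}.
\STATE Serve the request $j$ with an option $k$, possibly $\bot$, that maximizes $c\,y_t\cdot w_{jk}-\alpha_t\cdot a_{jk}$.
\STATE If $S_{t,i}>B-1$ for some $i$, stop.
\ENDFOR
\end{algorithmic}
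\end{algorithm}

\begin{lemma}\label{lem:known}
If $\hW\ge W$, then with probability at least $1-\delta$ the objective value of Algorithm~\ref{alg:main} is at least
\[
\Big(R-(1-T/m)-2\gamma-2\sqrt{\gamma\ln(1/\delta)}\Big)W-\gamma\hW/\eta .
\]
\end{lemma}
\begin{proof}
Define the potential $\Phi_t=\frac{\gamma\hW}{n(e^\eta-1)}\sum_i\exp(\eta S_{t,i}-ht/m)$, so that $\Phi_0\le\gamma\hW/\eta$. We have $e^{\eta a}\le1+(e^\eta-1)a$ on $[0,1]$, and $1-e^{-h/m}\ge e^{-h/m}h/m$. Therefore
\begin{equation}\label{eq:pot}
\Phi_t-\Phi_{t-1}\le\alpha_t\cdot a_t-\frac{uB}m\|\alpha_t\|_1 .
\end{equation}
Let $g_t=c\,y_t\cdot w_t-\alpha_t\cdot a_t$. Since $\bot$ is available, $g_t\in[0,\gamma W]$. Compare the choice of the algorithm with a hypothetical one that picks option $k$ with probability $ux^*_{jk}$. This shows that the conditional mean of $g_t$ is at least $cuW/m-\frac{uB}m\|\alpha_t\|_1$.

Let $\tau$ be the last step executed, and let $\xi=\sqrt{\gamma\ln(1/\delta)}$, which we may assume is at most $1$. Apply~\eqref{eq:stop} to $g_t/(\gamma W)$ and use~\eqref{eq:pot}. With probability at least $1-\delta$,
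\begin{equation}\label{eq:sum}
c\sum_{t\le\tau}y_t\cdot w_t\ \ge\ cuW\frac\tau m+\Phi_\tau-\Phi_0-2\xi W .
\end{equation}
If $\tau<T$, then $S_{\tau,i}>B-1$ for some $i$. By the definition of $u$ we have $\eta B-h=\ln n$. Using $e^x\ge x$,
\[
\Phi_\tau\ge\frac{\gamma W}{e^\eta-1}\exp\big(h(1-\tau/m)-\eta\big)\ge uW(1-\tau/m)-\gamma W .
\]
So the potential pays for all the steps lost by stopping early. Whether $\tau<T$ or $\tau=T$, the right side of~\eqref{eq:sum} is at least $(cu-(1-T/m)-\gamma-2\xi)W-\gamma\hW/\eta$. This settles the case $q=1$. For $q=n$, Lemma~\ref{lem:experts} subtracts at most $(\gamma+\kappa/\beta)W$ more, and $cu-\kappa/\beta=v$ by~\eqref{eq:eta}.
\end{proof}

\subsection{Completely Unknown Distribution}
Drop the first $\nu m=\lceil16\sqrt\gamma\,m\rceil$ requests. Let $\lambda$ be their fractional optimum with all capacities set to $3\nu B+\ln n$. Let $M$ be the largest profit entry among their options. Put
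\[
\hW=\frac4\nu\big(\lambda+M(1+\ln n)\big).
\]

\begin{lemma}\label{lem:est}
With probability at least $1-3e^{-2/\sqrt\gamma}$, we have $W\le\hW\le O(1+\kappa/\sqrt\gamma)W$.
\end{lemma}
\begin{proof}
For the lower bound, imagine serving the dropped requests at random according to $x^*$. Some load exceeds $3\nu B+\ln n$ with probability at most $e^{-\nu B}$. Apply Lemma~\ref{lem:experts} with $\beta=1$ to the resulting profit vectors. The terms $y_t\cdot w_t\in[0,\gamma W]$ have conditional means at least $W/m$, so their sum is at least $\nu W/2$ except with probability $e^{-\nu B/8}$. Outside these two events, $\lambda+M(1+\ln n)\ge(1-1/e)\nu W/2\ge\nu W/4$.

For the upper bound, LP duality gives $\alpha^*\ge0$ and a probability vector $y^*$ such that the numbers $b_j=\max_k(y^*\cdot w_{jk}-\alpha^*\cdot a_{jk})\in[0,\gamma W]$ satisfy $m\ex[b_j]+B\|\alpha^*\|_1=W$. Their sum over the dropped requests is at most $3\nu W$, except with probability $e^{-\nu B}$. Weak duality then gives
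\[
\lambda\le3\nu W+(3\nu B+\ln n)\|\alpha^*\|_1\le(6\nu+\kappa)W .
\]
It remains to note that $M(1+\ln n)\le3\kappa W$ and $\nu B\ge16/\sqrt\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Run Algorithm~\ref{alg:main} with this $\hW$ on the remaining $T=(1-\nu)m$ requests. On the event of Lemma~\ref{lem:est}, inequality~\eqref{eq:eta} gives $\gamma\hW/\eta=O(\gamma/\eta+\sqrt\gamma\,\kappa/\eta)W=O(\sqrt\gamma)W$. Lemma~\ref{lem:known} with $\delta/2$ now gives the high probability bound. The algorithm does not depend on $\delta$, so integrating this tail bound gives the bound on the expectation.
\end{proof}

\section{Proof of Optimality of the Trade-off}
We now prove Theorem~\ref{thm:lb}. Put $L=\ln n$. Rounding $B$ up to an integer changes $R$ by $O(\gamma)$, by~\eqref{eq:lip}, so we assume $B$ is an integer. We also assume that $B$ and $L$ exceed a large constant. Otherwise $R\ge1-O(\sqrt\gamma)$, trivially or by~\eqref{eq:approx}, and any instance will do.

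\paragraph*{Overview}
There are $m=rB$ requests, for an integer $r$ chosen below. Each has one option, which consumes a vector $a\in\{0,1\}^n$ with $\ex[a_i]=1/r$. Its profit is $1/r$ if $q=1$, and the vector $a$ itself if $q=n$. Thus $W=B$, profits are small, and the objective never exceeds $B$. We call the $n$ coordinates \emph{rows}. Unusually heavy rows force requests to be dropped, and unusually light rows then limit the profit. The work lies in showing that a careful choice of the dropped requests does not help. For small $B$ a union bound does this. For large $B$ we use few request types, and average over many heavy rows and many light rows.

\paragraph*{The Case $B\le L^{20}$}
Let $r=B^2$, and let the coordinates of $a$ be independent. Let $u_0$ and $v_0$ be the values of $u$ and $v$ at $\kappa_0=\gamma(L-\sqrt L)$. By~\eqref{eq:lip}, they differ from the values at $\gamma L$ by $O(\sqrt\gamma)$. Put
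\[
\lambda=\lceil u_0B\rceil+1,\qquad s=\lambda r,\qquad k_+=B+1,\qquad k_-=\lceil v_0B+\lambda-u_0B\rceil .
\]
Since $(1-u_0)B=\Omega(\min\{B,\sqrt{BL}\})$, we have $2\le\lambda\le B$. Also $k_-\le\min\{\lambda,v_0B+3\}$. The function $I$ is convex and homogeneous, so $I(x+z,y+z)\le I(x,y)$ for $z\ge0$. It also decreases when either argument moves toward the other. Hence $I(k_+,\lambda)\le BI(1,u_0)$ and $I(k_-,\lambda)\le BI(v_0,u_0)$, and both are at most $L-\sqrt L$.

Fix a set of $s$ of the $m$ arrivals. Its loads on the rows are independent $\mathrm{Bin}(s,1/r)$ variables. We use $\binom sk(k/s)^k(1-k/s)^{s-k}\ge\frac1{s+1}$ and $\ln(1+x)\le x$. For $k\in\{k_+,k_-\}$, a given load equals $k$ with probability at least
\[
\frac1{s+1}\exp\Big(-I(k,\lambda)-\frac{(k-\lambda)^2}{s-\lambda}\Big)\ \ge\ \frac{e^{\sqrt L-1}}{(m+1)n}.
\]
So every set of $s$ arrivals has a row of load $k_+$ and a row of load $k_-$, except with probability $2^{m+1}\exp(-e^{\sqrt L-1}/(m+1))$. This is at most $e^{-m}$, because $m\le L^{60}$. Outside this event, every feasible set has fewer than $s$ arrivals, and so is contained in a set of exactly $s$. Its objective is at most $\lambda\le u_0B+2$ if $q=1$, and at most $k_-\le v_0B+3$ if $q=n$.

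\paragraph*{The Case $B>L^{20}$}
Let $r=\lceil L\rceil$ and $z=r^8$. A request has a uniformly random type $(g,x)\in[z]\times[r]$. Row $i$ is a function $f_i:[z]\to[r]$, and type $(g,x)$ has $a_i=\one[f_i(g)=x]$. Every choice of the $f_i$ gives an instance as in the overview. We choose them independently and uniformly, and bound the expected objective on average over this choice.

\emph{Step 1: the counts.} Let $N_{gx}$ be the number of arrivals of type $(g,x)$. Put $\xi_{gx}=N_{gx}-\frac1r\sum_{x'}N_{gx'}$ and $\sigma^2=\frac1r\sum_{g,x}\xi_{gx}^2$. We claim that with probability $1-O(1/L)$,
\begin{equation}\label{eq:counts}
\max N_{gx}-\min N_{gx}\le\Delta:=2\sqrt B/L^3\qquad\text{and}\qquad(1-2/r)B\le\sigma^2\le B .
\end{equation}
The first part follows from Chernoff bounds for a deviation of $L\sqrt{B/z}$ from the mean $B/z$. For the second, $r\sigma^2$ is the sum of $\one[g=g'](\one[x=x']-1/r)$ over all ordered pairs of arrivals. The diagonal contributes $m(1-1/r)$. The terms of distinct unordered pairs are uncorrelated, with mean zero and variance at most $1/(zr)$. So $\sigma^2$ has mean $(1-1/r)B$ and variance at most $2B^2/(zr)$, and Chebyshev's inequality applies. From now on, fix counts that satisfy~\eqref{eq:counts}.

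\emph{Step 2: the tails of one row.} The total demand on a random row $f$ is $B+X$, where $X=\sum_g\xi_{g,f(g)}$. Let $t=\sqrt{2L}-4$, and note that $t\Delta/\sigma=O(L^{-5/2})$. Let $Q$ be the product law with $Q[f(g)=x]=(1+t\xi_{gx}/\sigma)/r$. Under $Q$, the variable $X$ has mean $t\sigma$ and variance at most $2\sigma^2$. The log-likelihood ratio $\sum_g\ln(1+t\xi_{g,f(g)}/\sigma)$ has mean $\frac{t^2}2(1+O(L^{-5/2}))$ and variance at most $2t^2$. By Chebyshev's inequality, with $Q$-probability at least $1/2$, both $X\ge(t-3)\sigma$ and the log-likelihood ratio is at most $t^2/2+3t+1$. So under the uniform law,
\[
\pr[X\ge(t-3)\sigma]\ge\tfrac12e^{-t^2/2-3t-1}\ge e^{-(t+3)^2/2}\ge e^{\sqrt L}/n .
\]
The same argument applies to $-X$.

\emph{Step 3: heavy and light rows are evenly spread.} Let $F(y)=\pr[X\ge y]$. Its values at the points $(t-3)\sigma-k\Delta$, for $0\le k\le\lceil L^2\rceil$, lie in $[e^{\sqrt L}/n,1]$. So one of these points, $y_+$, satisfies $F(y_+-\Delta)\le e^{1/L}F(y_+)$. Call a row \emph{heavy} if $X\ge y_+$. Changing one value of $f$ changes $X$ by at most $\Delta$. Hence
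\[
\pr[f(g)=x\mid f\text{ heavy}]\le\frac{F(y_+-\Delta)}{rF(y_+)}\le\frac{e^{1/L}}r .
\]
In the same way, one of the points, $y_-$, satisfies $\pr[-X\ge y_-+\Delta]\ge e^{-1/L}\pr[-X\ge y_-]$. Call a row \emph{light} if $X\le-y_-$. Then $\pr[f(g)=x\mid f\text{ light}]\ge e^{-1/L}/r$. Both $y_+$ and $y_-$ equal $\sqrt{2BL}-O(\sqrt B)$.

With probability $1-O(1/L)$ there are at least $e^{\sqrt L}/2$ rows of each kind. Given their number, the rows of one kind are i.i.d. Apply Chebyshev's inequality and a union bound over the $r^9$ types. With probability $1-O(1/L)$, every type uses at most a $(1+3/L)/r$ fraction of the heavy rows, and at least a $(1-3/L)/r$ fraction of the light rows.

\emph{Step 4: the loss.} Suppose that a feasible allocation drops $rD$ requests. Averaging over the heavy rows gives $B+y_+-(1+3/L)D\le B$, so $D\ge\sqrt{2BL}-O(\sqrt B)$. If $q=1$, the objective is $B-D$. If $q=n$, averaging over the light rows bounds the objective by
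\[
B-y_--(1-3/L)D\le B-2\sqrt{2BL}+O(\sqrt B).
\]
The objective is at most $B$ on the exceptional events, so they add $O(\sqrt{BL}/L)$ to these bounds in expectation. By~\eqref{eq:approx}, this proves Theorem~\ref{thm:lb}.\qed

\section{Non-Identical Distributions with a Single Sample}\label{sec:sample}
In this section we prove Theorem~\ref{thm:sample}. Rescale so that $a_{ijk}\le p$ and every capacity is $B=p/\gamma$. Put $L=72\ln(3dq)$ and $\eps=\sqrt{L/B}$. We may assume $\eps\le2^{-16}$.

\paragraph*{High-level Overview}
Put each index in a set $H$ independently with probability $1/2$. We serve the requests in $H$ with capacities $B/2$. The samples outside $H$ determine a rule that gives each request a tentative option. The samples inside $H$ are independent of this rule, and each resource uses them to decide which tentative options to veto. We show that this earns $(1-O(\eps))W/2$. The requests outside $H$ are served symmetrically. The objective of the union is at least the sum of the two objectives, so the theorem follows.

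\subsection{Two Tools}
\begin{lemma}\label{lem:cmp}
Let $0<\xi\le1/8$. Suppose that one of the following holds.
\begin{enumerate}
\item $X=\sum_sX_s$ and $Y=\sum_sY_s$, where $X_s,Y_s\in[0,1]$ are adapted and have equal conditional means.
\item One of $X,Y$ is the sum of a uniformly random subset, of fixed size, of a family of independent $[0,1]$ variables. The other is the mean of this sum.
\end{enumerate}
Then $Z=X-(1+3\xi)Y$ satisfies
\[
\ex[e^{\xi Z}]\le1\qquad\text{and}\qquad\ex[(Z-L/\xi)^+]\le\frac{3\xi}{e^L-1}\ex[X].
\]
\end{lemma}
\begin{proof}
In the first case, let $\zeta=\xi(X_s-(1+3\xi)Y_s)$, and let $\mu$ be the common conditional mean. Then $\zeta$ has conditional mean $-3\xi^2\mu$, and $\zeta^2\le\xi^2(X_s+2Y_s)$. So $e^\zeta\le1+\zeta+\zeta^2$ has conditional mean at most $1$. In the second case, Maclaurin's inequality bounds every exponential moment of the sum by that of a sum of i.i.d.\ draws from the average distribution. The first case applies to the latter.

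For the second claim, $f(x)=e^{\xi x}-1-\xi x$ is convex and nonnegative. Hence $f(Z)\ge f'(L/\xi)(Z-L/\xi)^+$, where $f'(L/\xi)=\xi(e^L-1)$. On the other hand, $\ex f(Z)\le-\xi\ex Z=3\xi^2\ex X$.
\end{proof}

By Jensen's inequality, the maximum of $q$ such variables $Z$ has expectation at most $(\ln q)/\xi$.

The second tool is \emph{trimming}. An \emph{item} is a consumption vector together with a profit vector. Its \emph{value} is the sum of its profits. Its \emph{density} on a resource that it uses is its value divided by its consumption of that resource. The \emph{profile} $X_i(\theta)$ of a collection of items is the consumption of resource $i$ by items of density greater than $\theta$ on $i$. All integrals below are over $\theta\ge0$. The value of the items that use $i$ is $\int X_i(\theta)\,d\theta$, so these integrals sum to at most $d$ times the total value.

To trim to capacities $c_i$, each resource discards its items fractionally, lowest density first, until its load is at most $c_i$. Each item keeps the smallest fraction that any resource leaves it. The total value lost is at most
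\begin{equation}\label{eq:trim}
\sum_i\int(X_i(\theta)-c_i)^+\,d\theta .
\end{equation}

\subsection{Choosing Tentative Options}\label{sec:tent}
If $t\notin H$ and $J'_t$ is shown, let $\hat J_t$ be $J'_t$ with all entries multiplied by $1/p$. Otherwise let $\hat J_t$ have only the option $\bot$. Its consumptions are at most $1$, and for $q>1$ its profits are at most $W/B$. Let $\pi$ be a uniformly random permutation of $[m]$, and put $b=(1/2-50\eps)B$.

For each $s$, solve the LP for the requests $\hat J_{\pi(1)},\dots,\hat J_{\pi(s)}$ with all capacities $sb/m$. Break ties by a rule that depends only on this set of indexed requests. Let $\lambda_s$ be the optimum, and put $\Lambda=\sum_s\lambda_s/s$. Scale each profit type down so that its total in this solution is exactly $\lambda_s$. Draw an option for $\hat J_{\pi(s)}$ from the solution. With its scaled profits, this is the $s$-th \emph{training item}.

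Now let $t=\pi(s)\in H$. To get the \emph{real item} of $t$, put $J_t/p$ in place of $\hat J_t$, draw the $s$-th item as above, and multiply it by $p$. The option drawn is the tentative option of $J_t$. Its true profits are at least those of the item. The \emph{check item} of $t$ is obtained in the same way from $J'_t$. All draws use fresh randomness.

We use two filtrations.
\begin{description}
\item[Forward.] Reveal $\pi$, and then everything about the indices $\pi(1),\pi(2),\dots$ in turn. Let $g$ be a function of items that is homogeneous of degree one, such as a profit or a contribution to a profile. Then $g$ has the same conditional mean on the $s$-th training item as on the real item of $\pi(s)$, taken to be zero if $\pi(s)\notin H$. Indeed, the former is present with probability $p/2$. The latter is present with probability $1/2$ and is scaled by $p$.
\item[Backward.] Reveal all $\hat J_t$, and then $\pi(m),\pi(m-1),\dots$ with their training items. Just before $\pi(s)$ is revealed, the $s$-th LP solution is known and $\pi(s)$ is uniform among its indices. So the $s$-th training item has conditional mean consumption at most $b/m$ on each resource, and conditional mean profit $\lambda_s/s$ of each type.
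\end{description}
In particular, the total profit $F_\ell$ of type $\ell$ of the real items satisfies $\ex F_\ell=\ex\Lambda$.

\begin{lemma}\label{lem:value}
$\ex\Lambda\ge(1-O(\eps))W/2$, and $\ex[\min_\ell F_\ell]\ge(1-O(\eps))\ex\Lambda$.
\end{lemma}
\begin{proof}
Fix $s$ and put $\xi=\eps\sqrt{m/s}$. We show that $\ex\lambda_s\ge(1-O(\xi))\frac{sW}{2m}$. Dividing by $s$ and summing then gives the first claim. We may assume $\xi\le1/8$.

Serve $\hat J_{\pi(1)},\dots,\hat J_{\pi(s)}$ at random according to $x^*$. Scale the profit types down so that each has expected total exactly $\frac{sW}{2m}$. The expected loads are at most $\mu=\frac{sB}{2m}$, and $L/\xi=2\xi\mu$. We use the second case of Lemma~\ref{lem:cmp} twice. First, the expected minimum profit is at least $(1-O(\xi))\frac{sW}{2m}$. This is trivial for $q=1$, and for $q>1$ it follows by measuring profits in units of $W/B$. Second, apply the lemma to the profile at each $i$ and $\theta$. By~\eqref{eq:trim}, trimming to $(1+5\xi)\mu$ loses expected value at most $\frac{3\xi}{e^L-1}\,dq\,\frac{sW}{2m}=O(\xi)\frac{sW}{2m}$. Scaling the trimmed solution by $\frac{sb/m}{(1+5\xi)\mu}=1-O(\xi)$ makes it feasible for the $s$-th LP.

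The second claim is trivial for $q=1$. For $q>1$, let $F'_\ell$ be the total profit of type $\ell$ of the training items. Apply Lemma~\ref{lem:cmp} with $\xi=\eps$, backward to $(\Lambda,F'_\ell)$ and forward to $(F'_\ell,F_\ell)$. Both $\max_\ell(\Lambda-(1+3\eps)F'_\ell)$ and $\max_\ell(F'_\ell-(1+3\eps)F_\ell)$ have expectation at most $\frac WB\cdot\frac{\ln q}{\eps}\le\eps W$. Together with the first claim, this gives the second.
\end{proof}

Let $X_i(\theta)$ and $G_i(\theta)$ be the profiles of the real items and of the training items. Let $\bar G_i(\theta)$ be the sum of the forward conditional means of the terms of $G_i(\theta)$.

\begin{lemma}\label{lem:excess}
There are random functions $e_i(\theta)\ge0$ with $\ex\sum_i\int e_i(\theta)\,d\theta=O(\eps)\ex\Lambda$ such that
\[
X_i(\theta)\le\min\{\,b+6\eps B,\ (1+3\eps)G_i(\theta)+\eps B\,\}+e_i(\theta).
\]
The same statement holds with $\bar G_i$ in place of $X_i$.
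\end{lemma}
\begin{proof}
Fix $i$ and $\theta$, and omit them from the notation. Put $e'=(X-(1+3\eps)G-\eps B)^+$ and $e''=(G-(1+3\eps)b-\eps B)^+$. The inequality holds with $e=e'+2e''$, because $(1+3\eps)^2b+(2+3\eps)\eps B\le b+6\eps B$. Note that $L/\eps=\eps B$. Apply Lemma~\ref{lem:cmp} forward to $X$ and $G$. Apply it backward to $G$ and the sum of its conditional means, which is at most $b$. We get $\ex e=O(\eps/(dq))\ex G$. Finally, $\sum_i\int\ex G_i(\theta)\,d\theta\le dq\ex\Lambda$. The proof for $\bar G$ is identical.
\end{proof}

\subsection{Enforcing the Capacities}
Let $K=\lfloor\log_2(1/\eps)\rfloor$. For $0\le k\le K$ put
\[
y_k=2^{-k}(b+8\eps B),\qquad h_k=2^{-k/4}\eps B,\qquad\xi_k=2^{3k/4}\eps,
\]
and put $y_{K+1}=0$. Since $B/4\le y_0\le B$ and $\eps\le2^{-16}$, we have
\begin{equation}\label{eq:par}
\xi_k\le\tfrac1{16},\qquad h_k/4\le\xi_ky_k\le h_k,\qquad\xi_kh_k=2^{k/2}L,\qquad1\le h_k\le y_k/4 .
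\end{equation}

Each resource orders the real and check items that use it by decreasing density. Ties are broken by independent uniform labels attached to the items. The \emph{rank} of an item is $1/p$ times the consumption of the shown check items that precede it. It can be computed when the item arrives. \emph{Class} $k$ consists of the ranks in $[y_{k+1},y_k)$, and has the \emph{quota} $y_k-y_{k+1}+6h_k$.

\begin{algorithm}[h]
\caption{Serving a request $J_t$ with $t\in H$}
\begin{algorithmic}[1]
\STATE Draw the tentative option and the real item of $t$.
\FOR{each resource that the item uses}
\STATE If the rank of the item is below $y_0$, and the item fits in the unused quota of its class, charge its consumption to that quota. Otherwise, veto the item.
\ENDFOR
\STATE Use the tentative option if there is no veto, and $\bot$ otherwise. Charges are never refunded.
\end{algorithmic}
\end{algorithm}

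The quotas sum to at most $b+46\eps B\le B/2$, so the allocation is feasible.

\begin{lemma}\label{lem:filter}
Let $V_i^{\rm veto}$ be the largest total value that resource $i$ vetoes in any arrival order. Then
\[
\ex V_i^{\rm veto}\le\ex\int(X_i(\theta)-b-6\eps B)^+d\theta+O\Big(\frac\eps{dq}\Big)\ex\int X_i(\theta)\,d\theta .
\]
\end{lemma}
\begin{proof}
Condition on $H$, $\pi$ and all $\hat J_t$. The real and check items of an index in $H$ are then i.i.d., and different indices are independent. Condition also on these pairs of labelled items, as unordered pairs. For each pair, two independent coins remain: which item is real, and whether the other is shown.

List the items that use $i$ in order. Their total value $V$ is now fixed, and equals twice the conditional expectation of $\int X_i(\theta)\,d\theta$. For a prefix $P$ of the list, let $A(P)$ be half its total consumption. Let $X(P)$ be the consumption of its real items, and let $Y(P)$ be $1/p$ times the consumption of its shown check items. Put
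\[
\Delta_k=\max_P\big(|X(P)-Y(P)|+|A(P)-Y(P)|-\xi_kY(P)\big),\qquad E_k=(\Delta_k-h_k)^+ .
\]

\emph{Deviations.} Split the list into two sublists, each with at most one item from every pair. Along a sublist, the increments of $X$ are independent, lie in $[0,1]$, and have the increments of $A$ as their means. The same is true of $Y$. Let $\zeta=\xi_k/6$ and $x>0$. On each sublist, apply Ville's inequality to $\exp(\pm\zeta(X-A)-\zeta^2A)$ and $\exp(\pm\zeta(Y-A)-\zeta^2A)$. Except with probability $8e^{-\zeta x/12}$, every prefix has $|X-A|,|Y-A|\le\zeta A+x/6$. In that case $A\le2Y+x/3$, and so $\Delta_k\le x$. Thus $\pr[\Delta_k>x]\le8e^{-\xi_kx/72}$. Now use~\eqref{eq:par}, the identity $1/(\eps B)=\eps/L$, and $2^K\ge1/(2\eps)$. We get
\begin{equation}\label{eq:dev}
\sum_{k=0}^K\frac{\ex E_k}{y_k}=O(\eps)\sum_{k\ge0}2^{k/4}(3dq)^{-2^{k/2}}=O\Big(\frac\eps{dq}\Big),\qquad
\pr[E_K>0]\le8(3dq)^{-2^{K/2}}=O\Big(\frac\eps{dq}\Big).
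\end{equation}
When $E_K>0$ we bound the vetoed value by $V$. Assume from now on that $E_K=0$.

\emph{Densities.} Let $P_k$ be the prefix of items with rank below $y_k$, so that $P_{K+1}$ is empty. Then $Y(P_k)\le y_k+1$. If $P_k$ is not the whole list, then $Y(P_k)\ge y_k$. In that case, for $k\le K$, we have $A(P_k)\ge(1-\xi_K)y_k-h_K\ge y_k/2$. So $P_k$ consumes at least $y_k$, and every later item has density at most $V/y_k$.

\emph{Vetoes within a class.} If class $k$ is nonempty, its real items consume
\[
X(P_k)-X(P_{k+1})\le(1+\xi_k)(y_k+1)-(1-\xi_k)y_{k+1}+2\Delta_k\le y_k-y_{k+1}+3h_k+2\Delta_k .
\]
If one of them is vetoed, then less than one unit of the quota is left unused. So in any order, the vetoed items of class $k$ consume at most $2E_k$. Their value is zero for $k=K$, and at most $2E_kV/y_{k+1}=4E_kV/y_k$ for $k<K$.

\emph{Vetoes beyond $P_0$.} Suppose that some real item outside $P_0$ has density above $\theta$. Then $\theta<V/y_0$, and such items together consume $X_i(\theta)-X(P_0)$. Moreover,
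\[
X(P_0)\ge y_0-2h_0-E_0=b+6\eps B-E_0 .
\]
Integrating over $\theta$, the real items outside $P_0$ have value at most $\int(X_i(\theta)-b-6\eps B)^+d\theta+E_0V/y_0$.

Adding these bounds and using~\eqref{eq:dev} proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sample}]
Sum Lemma~\ref{lem:filter} over $i$. By Lemma~\ref{lem:excess}, and since $\ex\sum_i\int X_i(\theta)\,d\theta\le dq\ex\Lambda$, the expected vetoed value is $O(\eps)\ex\Lambda$. The objective on $H$ is at least $\min_\ell F_\ell$ minus the vetoed value. By Lemma~\ref{lem:value}, its expectation is at least $(1-O(\eps))W/2$.
\end{proof}

\begin{remark}
In the preview model of~\cite{FSW}, a random set of exactly $pm$ samples is shown. Theorem~\ref{thm:sample} holds there too. Keeping $\mathrm{Bin}(m,p/2)$ of the samples simulates our model with parameter $p/2$. The simulation fails with probability $e^{-\Omega(p/\gamma)}$, independently of the requests, which costs at most that fraction of $W$.
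\end{remark}

\begin{corollary}\label{cor:iid}
For i.i.d.\ requests, the guarantee of Theorem~\ref{thm:sample} with $p=1$ can be achieved without samples.
\end{corollary}
\begin{proof}
Drop the first request, which loses $W/m\le\gamma W$. Split the rest into blocks of sizes $1,2,4,\dots$, the last possibly shorter. Give a block of size $s$ an $s/m$ share of the capacities, and use earlier requests as its samples. It loses $O(\sqrt{\gamma\ln(2dq)\,s/m})W$ against its benchmark $sW/m$. These losses are bounded by a geometric series.
\end{proof}

\section{The Sharp Constant for Sparse Requests}
We now prove Theorem~\ref{thm:sparse}. Here $q=1$, $B=1/\gamma$ and $\kappa=\gamma\ln d$. We may assume that $\kappa$ is below a small constant. Choose $\nu\in[\kappa^{1/4},2\kappa^{1/4}]$ so that $\nu m$ is an integer. Put $B'=\nu B$ and $B''=(1-3\nu)B$.

\paragraph*{High-level Overview}
There are four stages, with $\nu m$, $\nu m$, $(1-3\nu)m$ and $\nu m$ requests. Stages 1 and 2 are served by Corollary~\ref{cor:iid}, each with capacities $B'$. Stage 3 has capacities $B''$, but may borrow an amount $o_i\le B'/2$ of each resource $i$. Stage 4 is served by Corollary~\ref{cor:iid} with capacities $B'-o_i$. From stage 1 we learn prices $z_i$ that bound the harm done by borrowing. Stage 3 earns enough extra profit to pay these prices.

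\subsection{The Cost of Borrowing}
Let $W'(o)$ be the value of the expected instance with $\nu m$ requests and capacities $B'-o_i$.

\begin{lemma}\label{lem:z}
From the requests of stage 1 we can compute $z\ge0$ with $\ex\|z\|_1\le4dW/B$ and
\[
\ex\Big[\min_{o\in[0,B'/2]^n}\big(W'(o)+z\cdot o\big)\Big]\ge\big(\nu-O(\sqrt{\nu\kappa})\big)W .
\]
\end{lemma}
\begin{proof}
Build the training items of Section~\ref{sec:tent} from these requests, with $p=1$, horizon $\nu m$ and capacity $B'$. Then $\eps=O(\sqrt{\kappa/\nu})$. Let $z_i$ be the measure of $\{\theta:G_i(\theta)>B'/8\}$. Averaging the LP solutions gives $\ex\lambda_s\le sW/(2m)$, so $\ex\Lambda\le\nu W/2$. Hence $\ex\|z\|_1\le8d\ex\Lambda/B'\le4dW/B$.

Given the forward past, each position defines a random option for every possible request. Average these rules over the positions. This gives a fractional allocation for the expected instance with $\nu m$ requests, which may violate the capacities. Its profile is $2\bar G_i(\theta)$, and its value $U$ has $\ex U=2\ex\Lambda$. By Lemma~\ref{lem:excess}, for all $o_i\in[0,B'/2]$,
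\[
(2\bar G_i(\theta)-B'+o_i)^+\le2e_i(\theta)+o_i\one[G_i(\theta)>B'/8].
\]
So trimming gives $W'(o)+z\cdot o\ge U-2\sum_i\int e_i(\theta)\,d\theta$ for all $o$ at once. Take expectations and use Lemmas~\ref{lem:value} and~\ref{lem:excess}.
\end{proof}

\subsection{Prices That Ignore the Order of the Past}
Number the requests of stages 2 and 3 as $j_1,j_2,\dots$, and let $S_s$ be the multiset of the first $s$. Put $u=u(\kappa/(1-3\nu))$, $\eta=\ln(1/u)$ and $h=(1-u)B$. We define vectors $\phi(S)$, and prices $\alpha(S)=(e^\eta-1)e^{-h/m}\phi(S)$, by recursion on multisets $S$ of requests.

If $|S|=\nu m$, put $\phi(S)=z/(\eta d)$. If $|S|>\nu m$, let $x(S)$ be a fractional allocation of $S$ that maximizes
\begin{equation}\label{eq:sym}
\sum_{j\in S}\sum_kx_{jk}\big(w_{jk}-\alpha(S-j)\cdot a_{jk}\big)
\end{equation}
subject to all capacities being $(1+\nu/4)|S|B/m$. We choose it as a function of $S$ and $z$ that treats equal requests equally. Then put
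\[
\phi_i(S)=\frac1{|S|}\sum_{j\in S}\phi_i(S-j)\,e^{-h/m}\Big(1+(e^\eta-1)\sum_kx_{jk}(S)a_{ijk}\Big).
\]
In stage 3, request $j_s$ draws a tentative option from $x(S_s)$, with consumption $a_s$ and profit $w_s$. The option is used unless it would take the load of this stage on some resource above $B''+B'/2$. The amount $o_i$ is the excess of the final load over $B''$, or zero if there is none.

\begin{lemma}\label{lem:stage3}
The expected profit of stage 3 is at least $\big((1-3\nu)u-O(\kappa+\sqrt\gamma)\big)W+\ex[z\cdot o]$.
\end{lemma}
\begin{proof}
Given $z$, $S_s$, and all later requests and tentative options, $j_s$ is uniform in $S_s$. Put
\[
\psi_{s,i}=\frac{z_i}{\eta d}\prod_{\nu m<t\le s}e^{-h/m}\big(1+(e^\eta-1)a_{t,i}\big).
\]
By induction, $\ex[\psi_s\mid z,S_s]=\phi(S_s)$. Write $\Phi_s=\ex\|\psi_s\|_1$ and $\alpha_s=\alpha(S_{s-1})$. Exactly as in~\eqref{eq:pot},
\[
\Phi_s-\Phi_{s-1}\le\ex\Big[\alpha_s\cdot a_s-\frac{uB}m\|\alpha_s\|_1\Big].
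\]

By symmetry, $\ex[w_s-\alpha_s\cdot a_s]$ is $1/s$ times the expected optimum of~\eqref{eq:sym} for $S_s$. To get a feasible solution, draw an option for each request from $ux^*$, and cancel every option that uses an overloaded resource. A cancellation lowers~\eqref{eq:sym} by at most the profit of the option. Given one request and its option, the other requests are independent of it, and $sB/m\ge\nu B$. So the option is cancelled with probability at most $de^{-\Omega(\nu^3B)}$. This is $O(\kappa)$, because $\nu^3B\ge\kappa^{-1/4}\ln d$. Since $j_s$ is independent of $\alpha_s$, symmetry gives
\[
\ex[w_s-\alpha_s\cdot a_s]\ge\frac{(u-O(\kappa))W}m-\frac{uB}m\ex\|\alpha_s\|_1 .
\]
Combining the last two inequalities and summing over the stage,
\[
\ex\sum_sw_s\ge\big((1-3\nu)u-O(\kappa)\big)W+\Phi_{\rm end}-\Phi_{\nu m}.
\]
Here $\Phi_{\nu m}\le4W/(\eta B)=O(\sqrt\gamma)W$, by Lemma~\ref{lem:z} and~\eqref{eq:eta}. Let $A_i$ be the total tentative load on $i$. The choice of $u$ gives $\eta B''-(1-3\nu)h=\ln d$. Hence $\psi_{{\rm end},i}\ge\frac{z_i}\eta e^{\eta(A_i-B'')}\ge z_io_i$, and so $\Phi_{\rm end}\ge\ex[z\cdot o]$.

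It remains to bound the tentative profit that is not collected. Condition on $z$, $S_s$, $j_s$ and its option, and reveal the earlier requests backward. Each has conditional mean tentative consumption at most $(1+\nu/4)B/m$ on every resource. These means sum to at most $B''+B'/4$. So the option of $j_s$ is blocked with probability at most $de^{-\Omega(\nu^2B)}=O(\kappa)$. Finally $\ex w_s\le(1+\nu/4)W/m$, because the law of the option given $j_s$ is feasible for the expected instance with capacities $(1+\nu/4)B$. The expected blocked profit is therefore $O(\kappa)W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
By Corollary~\ref{cor:iid}, stages 1 and 2 each earn $(\nu-O(\sqrt{\nu\kappa}))W$ in expectation. Stage 4 earns at least $\ex W'(o)-O(\sqrt{\nu\kappa})W$. By Lemma~\ref{lem:z}, this is at least $(\nu-O(\sqrt{\nu\kappa}))W-\ex[z\cdot o]$. Adding Lemma~\ref{lem:stage3} cancels the term $\ex[z\cdot o]$. The fraction of $W$ that is lost is thus at most $(1-3\nu)(1-u)+O(\kappa^{5/8}+\sqrt\gamma)$. By~\eqref{eq:approx}, $(1-3\nu)(1-u)\le\sqrt{2\kappa}$.
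\end{proof}

\section{Consequences for Special Cases}

\subsection{Adwords and Display Ads}
Each option charges one advertiser, so $d=q=1$. Given one sample of the traffic in each time step, Theorem~\ref{thm:sample} gives the factor $1-O(\sqrt\gamma)$. This holds for any number of advertisers and any variation of the distributions over time.

\subsection{Network Routing}
The resources are edges and the options are paths. If paths have at most $d$ edges, the loss is $O(\sqrt{\gamma\log(2d)})$ with a single sample. For i.i.d.\ traffic it is at most $\sqrt{2\gamma\ln d}$ plus the lower order terms of Theorem~\ref{thm:sparse}. Neither bound depends on the size of the network.

\subsection{Combinatorial Auctions}
Suppose that there are $B$ copies of each of $n$ items, and that bidders are i.i.d.\ with values at most $W_E/B$. For $q=1$, Algorithm~\ref{alg:main} posts the item prices $\alpha_t$ and lets the bidder choose a bundle. After the initial sample, it needs to see only what each bidder buys. Its expected welfare is at least $\big(u(\frac{\ln n}B)-O(B^{-1/2})\big)W_E$. By Theorem~\ref{thm:lb}, no allocation rule improves this worst-case factor by more than $O(B^{-1/2})$.

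\end{document}
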